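\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\Fou}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Lim}{\operatorname{Lim}}

\begin{document}

\title[Almost greedy bases in $\SL_p$-spaces]{On almost greedy bases in $\SL_p$-spaces for $0<p\le 1$\\ and the possible growth of their conditionality constants}
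\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p\le1$ and let $\YY$ be an infinite-dimensional $\SL_p$-space with a Schauder basis. We prove that an unbounded sequence is equivalent to the conditionality constants of an almost greedy basis of $\YY$ if and only if it is equivalent to $(\phi^{1/p}(\log m))_m$, where $\phi$ is non-decreasing, and is concave if $p<1$ and Lipschitz if $p=1$. Albiac, Ansorena and Wojtaszczyk had obtained the concave rates in $\ell_p$ and in the kernel of a quotient map from $\ell_p$ onto $L_p$. For $p<1$ the bases can be chosen to be Schauder bases exactly when $\YY$ is the kernel of a map from $\ell_p$ onto an $\SL_p$-space with trivial dual. This yields a subspace of $\ell_p$ which has Schauder bases and almost greedy bases, but no quasi-greedy Schauder basis.
\end{abstract}

\maketitle

\section{Introduction}
\noindent The greedy algorithm approximates a vector by the largest terms of its expansion in a basis. Since the work of Konyagin and Temlyakov \cite{KT}, two questions have tied this algorithm to the isomorphic theory of Banach spaces: which spaces have a basis for which it performs well, and how far from unconditional can such a basis be? This article answers both for the $\SL_p$-spaces with a Schauder basis, $0<p\le 1$.

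We first recall the concepts involved. A \emph{basis} of a quasi-Banach space $X$ is a bounded sequence $(x_n)$ with dense span and bounded biorthogonal functionals $(x_n^*)$. It need not be a Schauder basis. For $A\subseteq\NN$ finite put $S_Af=\sum_{n\in A}x_n^*(f)x_n$, and call $A$ a \emph{greedy set} of $f$ if $|x_n^*(f)|\ge|x_k^*(f)|$ whenever $n\in A$ and $k\notin A$. The basis is \emph{quasi-greedy} if $\|S_Af\|\le C\|f\|$ for all $f$ and all greedy sets $A$ of $f$. In that case the greedy sums converge to $f$, so it is a Markushevich basis. It is \emph{almost greedy} if and only if it is quasi-greedy and \emph{democratic}, i.e., $\|\sum_{n\in A}x_n\|$ depends, up to a constant factor, only on $|A|$ (see \cite{DKKT} and \cite[Theorem 6.3]{AABW}). Its \emph{conditionality constants} are
\[
k_m=\sup_{|A|\le m}\|S_A\|,\quad m\in\NN.
\]

Dilworth and Mitra \cite{DM} showed that Lindenstrauss' basic sequence in $\ell_1$ \cite{Lin} is quasi-greedy. Dilworth, Kalton and Kutzarova \cite{DKK} then gave a general method which produces an almost greedy basis in every separable $\SL_1$-space. It has since been used to control or prescribe the growth of $k_m$ in many spaces \cite{AADK,AABeW,AABB26,AAB26}. The method needs bounded averaging projections, and $\ell_p$ does not have them for $p<1$. Albiac, Ansorena and Wojtaszczyk got around this by adapting Lindenstrauss' construction. If $\XX_p$ denotes the kernel of their quotient map from $\ell_p$ onto $L_p$, their main result is the following.

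\begin{theorem}[{\cite[Theorem 6.9]{AAW1}}]\label{thm:AAW}
Let $0<p\le1$ and let $\phi\colon[0,\infty)\to[0,\infty)$ be concave, increasing and unbounded, with $\phi(0)=0$. Then $\ell_p$ and $\XX_p$ have almost greedy Schauder bases with $k_m\approx\phi^{1/p}(\log m)$ for $m\ge2$.
\end{theorem}

They later proved that for $p<1$ every quasi-greedy basis of an $\SL_p$-space with the bounded approximation property is democratic \cite{AAW2}. To our knowledge it has remained unknown whether all these spaces have a quasi-greedy basis, and the only known restriction on the rate of growth has been $k_m\lesssim(\log m)^{1/p}$.

Our main result, Theorem~\ref{thm:main}, holds in \emph{every} infinite-dimensional $\SL_p$-space with a Schauder basis. It says that an unbounded sequence $(w_m)$ is equivalent to the conditionality constants of some almost greedy basis \emph{if and only if}
\[
w_m\approx\phi^{1/p}(\log m),\quad\text{with $\phi$ non-decreasing and }
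\begin{cases}\text{concave}&\text{if }p<1,\\ \text{Lipschitz}&\text{if }p=1.\end{cases}
\]
So the list of rates in Theorem~\ref{thm:AAW} is complete for $p<1$ and incomplete for $p=1$. For $p=1$ our bases are Schauder bases. For $p<1$ this cannot always be arranged, and Theorem~\ref{thm:Schauder} determines the spaces in which it can. It was shown in \cite{AABB25} that an almost greedy basis of a quasi-Banach space may fail to be a Schauder basis in every order. In Example~\ref{ex:second} this happens to all quasi-greedy bases of a space which does have a Schauder basis.

The main work is the existence part for $p<1$. In Section~\ref{sec:res} we prove that the spaces in question are obtained from spaces with trivial dual by taking kernels finitely many times. The idea of looking for such a theorem comes from the result of Benson and Goodearl \cite{BG} that periodic flat modules are projective. The proof combines the comparison theorem of homological algebra with an averaging argument in iterated ultrapowers. In Section~\ref{sec:bases} we carry almost greedy bases through each step, using vectors modelled on those of \cite{Lin,AAW1}. Section~\ref{sec:nec} contains the necessary conditions and Section~\ref{sec:main} the classification; the construction there for $p=1$ is that of \cite{DKK} with suitably chosen blocks. Section~\ref{sec:Sch} deals with Schauder bases.

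\subsection*{Notation and Terminology}
All spaces are real or complex $p$-Banach spaces, and operators are bounded and linear. We write $(e_l)$ for the unit vectors and fix a free ultrafilter $\UU$ on $\NN$. Results of \cite{AAW1} are numbered as in the arXiv version. For a scalar family $a$ put $H_m(a)=\sup_{|A|\le m}\sum_{n\in A}|a(n)|^p$. We have
\begin{equation}\label{eq:holder}
\|a\|_1\le\|a\|_\infty^{1-p}\|a\|_p^p,\qquad H_m(a)\le m^{1-p}\|a\|_1^p .
\end{equation}
An operator from $\ell_p$ into $\ell_p$ or into a Banach space is continuous for the $\ell_1$-norm, with no larger bound, as one sees on the unit vectors.

Given a basis, $\Fou f=(x_n^*(f))_n$ is the coefficient transform, and
\[
h_m=\sup_{\|f\|\le1}H_m(\Fou f).
\]
Clearly $k_m^p\lesssim h_m$. We call a basis \emph{$p$-regular} if it is quasi-greedy and $\|\sum_{n\in A}x_n\|\approx|A|^{1/p}$. Such a basis is almost greedy, and $\Fou$ maps the space boundedly into $\ell_{p,\infty}$ \cite[Section 9]{AABW}. The direct sum of two $p$-regular bases is $p$-regular, and its constants $k_m$ and $h_m$ are equivalent to the larger of those of the summands. If $p<1$ and $a''$ is obtained from $a$ by deleting its $m$ largest entries, then
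\begin{equation}\label{eq:tail}
\|a''\|_1\lesssim m^{1-1/p}\|a\|_{p,\infty}.
\end{equation}

\section{Preliminaries on $\SL_p$-spaces for $0<p<1$}
\noindent In Sections 2, 3 and 4 we assume $0<p<1$. Following Kalton \cite{Kalton}, a closed subspace $Z$ of $N$ is \emph{locally complemented} if there is $\lambda$ such that for every finite-dimensional $V\subseteq N$ and every $\varepsilon>0$ there is $T\colon V\to Z$ with $\|T\|\le\lambda$ and $\|(T-\Id)|_{V\cap Z}\|\le\varepsilon$. After a small perturbation we may take $T=\Id$ on $V\cap Z$, and we then call $T$ a \emph{local projection}. An \emph{$\SL_p$-space} is a space isomorphic to a locally complemented subspace of some $L_p(\mu)$. We quote two results.
\begin{itemize}
\item A separable $\SL_p$-space has a Schauder basis if and only if it has the bounded approximation property, if and only if it is isomorphic to a locally complemented subspace of $\ell_p$ \cite[Theorem 6.4]{Kalton}.
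\item The kernel of an operator from $\ell_p$ onto an $\SL_p$-space is locally complemented \cite[Theorem 6.1]{Kalton}.
\end{itemize}
The next lemma also belongs to Kalton's theory; we recall the arguments.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A separable space $Z$ is an $\SL_p$-space if and only if there is $\lambda$ such that for every finite-dimensional $G\subseteq Z$ there are $\nu\in\NN$, $b\colon G\to\ell_p^\nu$ and $a\colon\ell_p^\nu\to Z$ with $\|a\|\le1$, $\|b\|\le\lambda$ and $ab=\Id_G$.
\item[(b)] Every separable $\SL_p$-space is isomorphic to a locally complemented subspace of $\ell_p\oplus L_p$.
\item[(c)] If $Z$ is locally complemented in a separable $\SL_p$-space $N$, then $N/Z$ is an $\SL_p$-space, and every operator from $Z$ into a space $\ell_p(\Gamma)$ extends to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space $L_p(\mu)$ has this property: approximate by simple functions, and absorb the error in $\dim G$ extra coordinates. Local projections pass it to locally complemented subspaces. Conversely, let $(a_n,b_n)$ correspond to an increasing sequence of subspaces with dense union. The $b_n$ embed $Z$ into the ultraproduct of the spaces $\ell_p^{\nu_n}$, which is an $L_p(\mu)$-space, and the $a_n$ show that the image is locally complemented.

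(b) Replace $L_p(\mu)$ by a separable closed sublattice containing the space. This sublattice is isomorphic to a complemented subspace of $\ell_p\oplus L_p$.

(c) Let $G\subseteq N/Z$ be finite-dimensional and $\sigma\colon G\to N$ a linear lifting. Pick finitely many $g_i$ in the unit ball of $G$ whose absolutely $p$-convex hull contains half of that ball, and lifts $n_i$ of norm at most $2$. Let $T$ be a local projection on the span of $\sigma(G)$ and the $n_i$. The lifting $(\Id-T)\sigma$ sends $g_i$ to $(\Id-T)n_i$, so its norm is bounded independently of $G$. Hence $N/Z$ inherits the property in (a). To extend an operator into $\ell_p(\Gamma)$, compose it with the local projections and take a coordinatewise limit along an ultrafilter.
\end{proof}

\begin{lemma}\label{lem:Pm}
Let $\YY$ be an infinite-dimensional locally complemented subspace of $\ell_p$. Then $\YY\simeq\YY\oplus\ell_p$, and there are operators $P_m\colon\ell_p\to\YY$ with $\lambda:=\sup_m\|P_m\|<\infty$ and $P_my\to y$ for all $y\in\YY$.
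\end{lemma}

\begin{proof}
Let $(y_i)$ be dense in $\YY$. Choose $n$ so that truncation to the first $n$ coordinates moves $y_1,\dots,y_m$ by at most $1/m$. Let $P_m$ be this truncation followed by a local projection on $[e_1,\dots,e_n,y_1,\dots,y_m]$.

By Lemma~\ref{lem:basic}(c), the adjoint of the inclusion $\YY\to\ell_1$ is onto the infinite-dimensional space $\YY^*$. So the inclusion is not compact. Taking differences in a suitable sequence, we find a bounded, coordinatewise null sequence $(z_n)$ in $\YY$ with $\inf_n\|z_n\|_1>0$. By \eqref{eq:holder}, $\inf_n\|z_n\|_\infty>0$. A subsequence is a small perturbation of a disjointly supported sequence with the same properties. It is therefore equivalent to the unit vector basis of $\ell_p$, and the coordinates where the maxima are attained give a projection onto its span. Hence $\YY\simeq\YY\oplus\ell_p$.
\end{proof}

Operators defined on $\ell_p$ lift through surjections. So if $Q\colon\ell_p\to Z$ is onto, the space
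\[
\Omega(Z)=\Ker(Q)\oplus\ell_p
\]
does not depend on $Q$ up to isomorphism (Schanuel's lemma). If $G$ is complemented in $\ell_p$, then $G\oplus\ell_p\simeq\ell_p$, whence $\Omega(Z\oplus G)\simeq\Omega(Z)$.

\section{Finite resolutions of $\SL_p$-spaces}\label{sec:res}
\noindent Fix $\YY\subseteq\ell_p$, $(P_m)$ and $\lambda$ as in Lemma~\ref{lem:Pm}. Put $Z_0=\YY$ and $N_0=\ell_p$. By Lemma~\ref{lem:basic} we can recursively set
\[
Z_{k+1}=N_k/Z_k
\]
and regard $Z_{k+1}$ as a locally complemented subspace of $N_{k+1}=\ell_p\oplus L_p$. We will show that this process becomes trivial after finitely many steps.

Write $N_k=C_k\oplus W_k$, with $C_k=\ell_p$, $W_0=0$ and $W_k=L_p$ for $k\ge1$. Every operator from $L_p$ into $\ell_p(\Gamma)$ is zero. Hence the map $N_k\to Z_{k+1}\subseteq N_{k+1}$ sends $W_k$ into $W_{k+1}$ and induces $d\colon C_k\to C_{k+1}$. We have $d^2=0$ and $d|_\YY=0$.

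By a \emph{complex} we mean a sequence $B=(B_k)_{k\ge0}$ of spaces of the form $\ell_p(\Gamma)$ with operators $R\colon B_k\to B_{k+1}$ such that $R^2=0$. Thus $C=(C_k)$ is a complex. A \emph{chain map} is a sequence of operators commuting with the differentials.

\begin{lemma}\label{lem:comparison}
Let $B$ be a complex.
\begin{enumerate}
\item[(a)] Every $u_0\colon C_0\to B_0$ with $Ru_0|_\YY=0$ extends to a chain map $u\colon C\to B$.
\item[(b)] If $u\colon C\to B$ is a chain map with $u_0|_\YY=0$, there are $s_k\colon C_k\to B_{k-1}$, with $s_0=0$, such that $u_k=Rs_k+s_{k+1}d$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\colon C_k\to\ell_p(\Gamma)$ satisfy $\varphi d=0$ (or $\varphi|_\YY=0$ if $k=0$). Composed with the projection $N_k\to C_k$, it vanishes on $Z_k$, so it induces an operator on $Z_{k+1}$. This operator extends to $N_{k+1}$, and the extension vanishes on $W_{k+1}$. Hence $\varphi=\psi d$ for some $\psi\colon C_{k+1}\to\ell_p(\Gamma)$. Apply this recursively to $\varphi=Ru_k$ for (a), and to $\varphi=u_k-Rs_k$ for (b).
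\end{proof}

\begin{lemma}\label{lem:average}
Let $n>\lambda$ be an integer. There are a complex $B$, with $B_0=\ell_p$ and $R|_\YY=0$, and chain maps $\Phi\colon B\to B$ and $v\colon B\to C$, both equal to the identity on $\YY$, such that $\|\Phi\|_{B_k\to B_k}<1$ for all $k\ge n-1$.
\end{lemma}

\begin{proof}
\emph{Step 1: arrays.} For $m=(m_1,\dots,m_k)\in\NN^k$, let $\Lim$ denote the iterated limit $\lim_{m_1\to\UU}\cdots\lim_{m_k\to\UU}$. ``Almost everywhere'' refers to the corresponding ultrafilter on $\NN^k$. Let $\Gamma_k$ be the set of functions $\gamma\colon\NN^k\to\NN$ modulo equality almost everywhere, so that $\Gamma_0=\NN$. An \emph{array} is a bounded map $x\colon\NN^k\to\ell_p$. It defines
\[
[x]\in\ell_p(\Gamma_k),\qquad [x](\gamma)=\Lim\, x(m)(\gamma(m)),
\]
with $\|[x]\|\le\sup_m\|x(m)\|$. Every $c\in\ell_p(\Gamma_k)$ equals $[x]$ for the array $x(m)=\sum_\gamma c(\gamma)e_{\gamma(m)}$, which is bounded by $\|c\|$. Moreover,
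\begin{equation}\label{eq:null}
[x]=0\iff\Lim\|x(m)\|_1=0 .
\end{equation}
Indeed, if $[x]=0$, let $\gamma(m)$ be a coordinate where $|x(m)|$ is largest. Then $\Lim\|x(m)\|_\infty=0$, and we apply \eqref{eq:holder}. The converse is clear.

By \eqref{eq:null}, the following operations on arrays induce operators from $\ell_p(\Gamma_k)$ into $\ell_p(\Gamma_{k+1})$. For $1\le i\le k+1$, the operator $\delta_i$ inserts a dummy variable in position $i$; it comes from an injection $\delta_i\colon\Gamma_k\to\Gamma_{k+1}$. The operator $T$ is given by
\[
(Tx)(m_1,\dots,m_{k+1})=P_{m_{k+1}}\,x(m_1,\dots,m_k).
\]
We have $\|T\|\le\lambda$, and on $\ell_p(\Gamma_k)$,
\begin{equation}\label{eq:TT}
T\delta_i=\delta_iT\quad(1\le i\le k+1),\qquad TT=\delta_{k+2}T .
\end{equation}
The second identity holds because $Tx$ takes values in $\YY$, where $P_{m_{k+2}}$ tends to the identity.

\emph{Step 2: idle variables.} Say that $i$ is \emph{idle} for $\gamma$ if $\gamma$ has a representative that does not depend on $m_i$. We need a familiar property of iterated ultrapowers: if $i<j$ are both idle, then some representative depends on neither. To see it, let $\alpha$ and $\beta$ be representatives independent of $m_i$ and $m_j$, respectively. For almost every $(m_1,\dots,m_{i-1})$, choose a value of $m_i$ for which $\alpha=\beta$ at almost every $(m_{i+1},\dots,m_k)$. Substituting this value into $\beta$ gives the desired representative. Consequently, the idle variables of $\delta_i\gamma$ are $i$ and those of $\gamma$, renumbered.

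Let $B_k\subseteq\ell_p(\Gamma_k)$ consist of the vectors supported on the $\gamma$ with no idle variable. Write $\equiv$ for equality on all coordinates having at most one idle variable. For $x\in B_k$ there are unique $Rx\in B_{k+1}$ and $T_ix\in B_k$ such that
\[
Tx\equiv Rx+\sum_{i=1}^{k+1}\delta_iT_ix .
\]
The terms on the right are disjointly supported, so
\begin{equation}\label{eq:disjoint}
\sum_{i=1}^{k+1}\|T_ix\|^p\le\lambda^p\|x\|^p .
\end{equation}
By the first identity in \eqref{eq:TT}, $T$ preserves the relation $\equiv$. So the second identity gives
\[
RRx+\sum_{i=1}^{k+2}\delta_iT_iRx+\sum_{i=1}^{k+1}\delta_iRT_ix\equiv\delta_{k+2}Rx .
\]
Comparing supports, we obtain on $B_k$
\begin{equation}\label{eq:relations}
R^2=0,\qquad T_iR=-RT_i\quad(i\le k+1),\qquad T_{k+2}R=R .
\end{equation}
For $y\in\YY\subseteq B_0$ we have $Ty=\delta_1y$, that is, $Ry=0$ and $T_1y=y$.

\emph{Step 3: the map $\Phi$.} For $i\in\NN$ define $\Phi_i$ on $B_k$ by
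\[
\Phi_i=\Id\quad\text{if }k\le i-2,\qquad \Phi_i=(-1)^{k+1-i}\,T_i\quad\text{if }k\ge i-1 .
\]
By \eqref{eq:relations}, $\Phi_i$ is a chain map, and it is the identity on $\YY$. The same is then true of $\Phi=n^{-1}\sum_{i=1}^n\Phi_i$. By \eqref{eq:disjoint}, $\|\Phi\|\le\lambda/n<1$ on $B_k$ for $k\ge n-1$.

\emph{Step 4: the map $v$.} Given an array $x\colon\NN^{k+1}\to C_j$, let $\rho x\colon\NN^k\to C_j$ be its coordinatewise limit along $\UU$ in the last variable. Put
\[
\partial x=d(\rho x)-\rho(dx)\colon\NN^k\to C_{j+1}.
\]
Then $\partial d=-d\partial$, and $\partial x=0$ if $x$ does not depend on the last variable. Let $P\colon\ell_p\to\ell_p$ be the coordinatewise limit of $(P_m)$ along $\UU$. It is the identity on $\YY$. For an array $x\colon\NN^k\to C_0$ set
\[
v_kx=(-1)^{k(k-1)/2}\,\partial^k(Px)\in C_k .
\]
We have $\|v_kx\|_p\lesssim\sup_m\|x(m)\|_p$ and $\|v_kx\|_1\lesssim\Lim\|x(m)\|_1$, with constants depending on $k$. By \eqref{eq:null}, $v_k$ induces an operator on $\ell_p(\Gamma_k)$. It vanishes on the range of each $\delta_i$, so $v_{k+1}R=v_{k+1}T$ on $B_k$. Since $PP_m=P_m$ and $dP_m=0$, we have $\partial(PTx)=dPx$. Therefore
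\[
v_{k+1}Rx=(-1)^{k(k+1)/2}\,\partial^k(dPx)=d\,v_kx .
\]
Finally, $v_0=P$ is the identity on $\YY$.
\end{proof}

\begin{theorem}\label{thm:finite}
If $n>\lambda$, then $Z_n\simeq G\oplus W$, where $G$ is complemented in $\ell_p$ and $W$ is an $\SL_p$-space with trivial dual.
\end{theorem}

\begin{proof}
Take $B$, $\Phi$ and $v$ from Lemma~\ref{lem:average}, and a chain map $u\colon C\to B$ with $u_0=\Id$. The chain map $(\Id-\Phi)u$ vanishes on $\YY$, so $(\Id-\Phi)u_n=Rs_n+s_{n+1}d$ by Lemma~\ref{lem:comparison}. Since $\Id-\Phi$ commutes with $R$ and is invertible on $B_{n-1}$ and on $B_n$,
\[
v_nu_n=d\,v_{n-1}(\Id-\Phi)^{-1}s_n+v_n(\Id-\Phi)^{-1}s_{n+1}\,d .
\]
The chain map $\Id-vu\colon C\to C$ also vanishes on $\YY$. Applying Lemma~\ref{lem:comparison} again and adding, we get operators $s$ and $s'$ with $\Id=ds+s'd$ on $C_n$. Hence $ds$ is a projection from $C_n$ onto $G:=d(C_{n-1})$.

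The projection $N_n\to C_n$ maps $Z_n$ onto $G$, with kernel $W=Z_n\cap W_n$. As $G$ is complemented in $\ell_p$, this surjection has a right inverse. So $Z_n\simeq G\oplus W$, and $W$ is an $\SL_p$-space. Every functional on $W$ extends to $Z_n$ and then to $N_n$, where it vanishes on $W_n$. Thus $W^*=0$.
\end{proof}

\section{Almost greedy bases in $\SL_p$-spaces}\label{sec:bases}
\noindent We begin with a test for $p$-regularity that behaves well under addition. Let $(x_n)$ be a bounded, linearly independent sequence whose span $X_0$ is dense in $X$. For $f\in X_0$ and $t>0$ put
\[
\kappa(t,f)=\inf\big\{t^p\,|\supp\Fou g|+\|g\|^p+t^{p-1}\|\Fou r\|_1\colon f=g+r,\ g,r\in X_0\big\}.
\]
This functional is subadditive in $f$, and $\kappa(t,\alpha f)=|\alpha|^p\kappa(t/|\alpha|,f)$. Let $g$ collect the terms of $f$ whose coefficients exceed $t$ in modulus. This choice gives $\kappa(t,f)\lesssim\|\Fou f\|_p^p$. If the basis is $p$-regular, the same choice gives
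\begin{equation}\label{eq:K}
\kappa(t,f)\lesssim\|f\|^p,\quad f\in X_0,\ t>0.
\end{equation}

\begin{lemma}\label{lem:K}
If \eqref{eq:K} holds, then $(x_n)$ is a $p$-regular basis of $X$.
\end{lemma}

\begin{proof}
Let $f\in X_0$ with $\|f\|=1$. For every $t$ we can write $f=g+r$ with
\[
|\supp\Fou g|\le Ct^{-p},\quad\|g\|^p\le C,\quad\|\Fou r\|_1\le Ct^{1-p}.
\]
For $t^p>C$ this forces $g=0$, so the coefficient functionals are uniformly bounded. For any $t$, at most $2Ct^{-p}$ coefficients of $f$ exceed $t$. Hence $\|\Fou f\|_{p,\infty}\lesssim1$, and it follows that $\|\sum_{n\in A}x_n\|\approx|A|^{1/p}$.

Let $A$ be a greedy set of $f$ with $|A|=m$. Take $t=m^{-1/p}$ and $D=\supp\Fou g$. Then $|D|\le Cm$ and
\[
S_Af=g+S_{A\cup D}r-S_{D\setminus A}f .
\]
The second term is bounded by \eqref{eq:holder}. The third is bounded because its coefficients are $O(m^{-1/p})$. Finally, any $f\in X$ with greedy set $A$ is a limit of vectors of $X_0$ having $A$ as a greedy set.
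\end{proof}

Call a space \emph{good} if for every non-decreasing unbounded $\omega\colon\NN\to[1,\infty)$ it has a $p$-regular basis such that
\begin{itemize}
\item $h_m\lesssim\omega(m)$, and
\item infinitely many initial segments of the basis span spaces uniformly isomorphic to the spaces $\ell_p^\nu$ of the same dimension.
\end{itemize}
If $X$ is good, so is $X\oplus\ell_p$.

\begin{proposition}\label{prop:step}
Let $q\colon Z\to W$ be an operator onto a separable $\SL_p$-space with trivial dual. Suppose that $E=\Ker(q)$ is good or zero. Then $\Omega(Z)$ is good. If $E=0$, the bases can be chosen to be Schauder bases.
\end{proposition}

\begin{proof}
Fix $\omega$, and choose a basis $(x_j)$ of $E$ as in the definition for $\omega^{1/2}$. (If $E=0$, ignore everything that concerns $E$.) Let $E'$ be its linear span. Let $\sigma\colon W\to Z$ be a linear, possibly unbounded, right inverse of $q$, and put $Z'=E'+\sigma(W)$. Then $Z'\cap E=E'$, and $Z'$ is dense in each fiber of $q$.

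\emph{Step 1: finite-dimensional data.} We choose recursively, for $k\ge1$:
\begin{itemize}
\item increasing finite-dimensional spaces $G_k\subseteq W$ with dense union;
\item spaces $U_k=\ell_p^{\nu_k}$ and uniformly bounded operators $b_k\colon G_k\to U_k$ and $a_k\colon U_k\to Z'$, with $qa_kb_k=\Id_{G_k}$ and $qa_k(U_k)\subseteq G_{k+1}$;
\item spaces $E_k$ spanned by longer and longer initial segments of $(x_j)$, and uniformly isomorphic to $\ell_p^{\dim E_k}$;
\item integers $0=D_0<D_1<\cdots$.
\end{itemize}
Write $\tau_{l,k}=b_lqa_k\colon U_k\to U_l$ for $l>k$, and $\tau_{k,k}=\Id$. These operators are uniformly bounded and $\tau_{n,l}\tau_{l,k}=\tau_{n,k}$. The operator $\theta_k=a_k-a_{k+1}\tau_{k+1,k}$ takes values in $Z'\cap E=E'$. We require that
\begin{gather}
\theta_k(U_k)\subseteq E_{k+1},\quad D_k\ge D_{k-1}+\nu_k+2\dim E_{k+1},\quad\omega(D_k)\ge k^2,\label{eq:D}\\
\|\tau_{k+2,k+1}\|_{\ell_1\to\ell_1}\le\eta_{k+2}:=2^{-k}D_k^{1-1/p}.\label{eq:eta}
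\end{gather}
At stage $k$ we choose $G_k$, then $U_k$, $b_k$ and $a_k$, then $E_k$, and last $D_{k-1}$. The maps $b_k$ and $qa_k$ come from Lemma~\ref{lem:basic}(a), and $a_k$ is obtained by lifting the images of the unit vectors to $Z'$.

Only \eqref{eq:eta} needs an explanation. At stage $k\ge3$ the number $\eta_k$ is already known. Since $W^*=0$, the convex hull of any ball centered at $0$ is all of $W$. So, for each unit vector $e$ of $U_{k-1}$, we can write $qa_{k-1}e$ as a convex combination of vectors of arbitrarily small norm. We include these vectors in $G_k$. By the convexity of the $\ell_1$-norm, $\|b_kqa_{k-1}e\|_1$ is then as small as we wish.

\emph{Step 2: a kernel.} Let $V_k=E_k\oplus_pU_k$ and $F=(\bigoplus_kV_k)_p\simeq\ell_p$. Denote by $y^{(k)}$ the copy of $y\in V_k$ in $F$. Define $Q\colon F\to Z$ by $Qx^{(k)}=x$ for $x\in E_k$ and $Qu^{(k)}=a_ku$ for $u\in U_k$.

Let $F_n$ be the sum of the $V_k$ with $k<n$. For $z\in Q(F_n)$ put
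\[
\Theta_nz=(z-a_nb_nqz,\ b_nqz).
\]
This belongs to $V_n$, because $a_k-a_n\tau_{n,k}=\sum_{l=k}^{n-1}\theta_l\tau_{l,k}$ takes values in $E_n$. The maps $\Theta_n$ are uniformly bounded, and $Q\big((\Theta_nz)^{(n)}\big)=z$. As $\bigcup_nQ(F_n)$ is dense in $Z$, it follows that $Q$ is onto. Set
\[
K=\Ker(Q),\qquad K_n=\{f-(\Theta_nQf)^{(n)}\colon f\in F_n\}\subseteq K .
\]
Since $K\cap F_{n+1}\subseteq K_{n+1}$, the spaces $K_n$ increase. Applying the defining formula to the truncations of a vector of $K$, we see that their union is dense in $K$. Moreover, $K_n\simeq F_n\simeq\ell_p^{\dim F_n}$ uniformly. As $\Omega(Z)\simeq K\oplus\ell_p$, it suffices to show that $K$ is good.

\emph{Step 3: the basis.} Let $\beta(j)$ be the least $k$ with $x_j\in E_k$. For $u\in U_k$ put
\[
\Lambda_ku=u^{(k)}-(\theta_ku+\tau_{k+1,k}u)^{(k+1)}\in K_{k+1}.
\]
Consider the bounded family formed by the vectors
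\[
\Lambda_ke\quad(e\text{ a unit vector of }U_k),\qquad x_j^{(k)}-x_j^{(\beta(j))}\quad(k>\beta(j)).
\]
List first those in $K_2$, then the remaining ones in $K_3$, and so on.

For $x\in E_k$ and $k\le n$, put $\Delta_{k,n}x=x^{(k)}-x^{(n)}$. Each $\Delta_{k,n}x_j$ is a combination, with coefficients $\pm1$, of at most two members of the family. Next, let $i<n$, let $e$ be a unit vector of $U_i$, and put
\[
u_k=\tau_{k,i}e,\qquad f_k=\Lambda_ku_k+\Delta_{k+1,n}\theta_ku_k\quad(i\le k<n).
\]
Then $f_k=u_k^{(k)}-u_{k+1}^{(k+1)}-(a_ku_k-a_{k+1}u_{k+1})^{(n)}$, so
\begin{equation}\label{eq:telescope}
\sum_{k=i}^{l-1}f_k=e^{(i)}-u_l^{(l)}-(a_ie-a_lu_l)^{(n)},\quad i\le l\le n .
\end{equation}
These sums are uniformly bounded. For $l=n$ the sum is
\[
f_{e,n}:=e^{(i)}-(\Theta_nQe^{(i)})^{(n)}.
\]

By the definition of $K_n$, every $f\in K_n$ can be written as
\begin{equation}\label{eq:atoms}
f=\sum_{k<n}\Delta_{k,n}y_k+\sum_e\alpha_ef_{e,n},\quad\text{with}\quad\sum_k\|y_k\|^p+\sum_e|\alpha_e|^p\le\|f\|^p,
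\end{equation}
where $y_k\in E_k$ and $e$ runs over the unit vectors of $U_1,\dots,U_{n-1}$. So $K_n$ is spanned by the vectors $\Lambda_ke$ with $k<n$ and the vectors $x_j^{(k)}-x_j^{(\beta(j))}$ with $k\le n$. There are exactly $\dim F_n=\dim K_n$ of them. Hence the family is linearly independent, and each $K_n$ is spanned by an initial segment.

\emph{Step 4: the estimates.} From now on $\Fou$ and $\kappa$ refer to this family. Let $y\in E_k$. The splitting of $y$ that gives \eqref{eq:K} in $E$ takes place inside $E_k$. Applying $\Delta_{k,n}$ to it, we get
\begin{equation}\label{eq:Delta}
\kappa(t,\Delta_{k,n}y)\lesssim\|y\|^p,\qquad H_m(\Fou\Delta_{k,n}y)\lesssim\omega^{1/2}(m)\|y\|^p .
\end{equation}
The coefficients of $\Lambda_ku_k$ are the entries of $u_k$. Hence
\begin{equation}\label{eq:piece}
\kappa(t,f_k)\lesssim1,\qquad H_m(\Fou f_k)\lesssim\omega^{1/2}(m),\qquad|\supp\Fou f_k|\le D_k-D_{k-1}.
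\end{equation}
The coefficient transform of $E$ maps into $\ell_{p,\infty}\subseteq\ell_1$. So $u\mapsto\Fou(\Lambda_ku+\Delta_{k+1,n}\theta_ku)$ is uniformly bounded from $U_k$ into $\ell_1$, and therefore also for the $\ell_1$-norm of $U_k$. By \eqref{eq:eta},
\[
\|\Fou f_k\|_1\lesssim\|u_k\|_1\le\eta_k\|u_{k-1}\|_1\lesssim\eta_k,\quad k>\max\{i,2\}.
\]

Given a real number $m>0$, choose $J\ge1$ with $D_{J-1}\le m<D_J$. Let $g$ be the sum of the $f_k$ with $k<J$, and let $r$ be the sum of those with $k\ge J+2$ and $k>i$. Then $f_{e,n}-g-r$ is a sum of at most three of the $f_k$. By \eqref{eq:telescope} and \eqref{eq:piece}, $\|g\|\lesssim1$ and $|\supp\Fou g|\le m$. Also,
\[
\|\Fou r\|_1\lesssim\sum_{k\ge J+2}\eta_k\le D_J^{1-1/p}\le m^{1-1/p}.
\]
Taking $m=t^{-p}$ gives $\kappa(t,f_{e,n})\lesssim1$. Taking $m\in\NN$, and using \eqref{eq:holder} for $r$, gives
\[
H_m(\Fou f_{e,n})\lesssim(J+2)\,\omega^{1/2}(m)+1\lesssim\omega(m),
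\]
because $(J-1)^2\le\omega(m)$ by \eqref{eq:D}. Together with \eqref{eq:atoms} and \eqref{eq:Delta}, this proves \eqref{eq:K} and $h_m\lesssim\omega(m)$. By Lemma~\ref{lem:K}, $K$ is good.

Finally, suppose $E=0$. A partial sum of the expansion of $f_{e,n}$ is then a sum \eqref{eq:telescope} plus some of the terms of $\Lambda_lu_l$, so it is uniformly bounded. By \eqref{eq:atoms}, we have a Schauder basis.
\end{proof}

\begin{theorem}\label{thm:good}
Every infinite-dimensional $\SL_p$-space with a Schauder basis is good.
\end{theorem}

\begin{proof}
Regard the space $\YY$ as a locally complemented subspace of $\ell_p$, and use the notation of Section~\ref{sec:res}. By Theorem~\ref{thm:finite} and Proposition~\ref{prop:step} with $E=0$, the space $\Omega(Z_n)\simeq\Omega(W)$ is good for $n>\lambda$.

Suppose that $k\ge1$ and that $\Omega(Z_{k+1})$ is good. Let $\pi\colon N_k\to Z_{k+1}$ be the quotient map, let $Q\colon\ell_p\to Z_{k+1}$ be onto, and put
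\[
Z=\{(c,w,x)\in C_k\oplus W_k\oplus\ell_p\colon\pi(c,w)+Qx=0\}.
\]
Lifting $Q$ through $\pi$ shows that $Z\simeq Z_k\oplus\ell_p$. The map $(c,w,x)\mapsto w$ sends $Z$ onto $W_k=L_p$. Lifting $\pi|_{C_k}$ through $Q$ shows that its kernel is isomorphic to $\Ker(Q)\oplus\ell_p=\Omega(Z_{k+1})$. By Proposition~\ref{prop:step}, $\Omega(Z_k)\simeq\Omega(Z)$ is good.

By downward induction, $\Omega(Z_1)\simeq\YY\oplus\ell_p\simeq\YY$ is good.
\end{proof}

\section{Conditionality estimates of quasi-greedy bases in $\SL_p$-spaces}\label{sec:nec}
\noindent Let $0<p\le1$, let $\YY$ be an infinite-dimensional $\SL_p$-space with a Schauder basis, and let $(x_n)$ be any quasi-greedy basis of $\YY$. It is known that $(x_n)$ is $p$-regular; see \cite{AAW2} for $p<1$ and \cite[Theorem 4.2]{DST} for $p=1$.

\subsection{The case $0<p<1$}
Regard $\YY$ as a locally complemented subspace of $\ell_p$, and extend $x_n^*$ to $\ell_p$ by
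\begin{equation}\label{eq:ext}
y_n^*(f)=\lim_{m\to\UU}x_n^*(P_mf).
\end{equation}
The sequences $c_l=(y_n^*(e_l))_n$ are pointwise limits of coefficient sequences of vectors of norm at most $\lambda$. Hence
\[
\|c_l\|_{p,\infty}\lesssim1,\qquad H_m(c_l)\lesssim h_m,\qquad\Fou f=\sum_lf(l)\,c_l\quad(f\in\YY).
\]
The first lemma uses the large-coordinate argument of \cite{Wo97,AAW2}.

\begin{lemma}\label{lem:kh}
$k_m^p\approx h_m$ for $m\in\NN$.
\end{lemma}

\begin{proof}
We have $\sum_lx_n(l)c_l(n)=1$ and $\sum_l|x_n(l)c_l(n)|^p\lesssim1$. By \eqref{eq:holder}, there is $l=l(n)$ with $|x_n(l)c_l(n)|\gtrsim1$. Both factors are bounded, so both are bounded away from zero. Since $\|c_l\|_{p,\infty}\lesssim1$, the fibers of the map $n\mapsto l(n)$ have bounded cardinality. Let $\|f\|\le1$, $a=\Fou f$ and $|A|\le m$. Averaging over signs,
\[
2k_m^p\ge\operatorname{Ave}_{\pm}\Big\|\sum_{n\in A}\pm a(n)x_n\Big\|^p\ge\frac12\sum_l\max_{n\in A}|a(n)x_n(l)|^p\gtrsim\sum_{n\in A}|a(n)|^p .\qedhere
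\]
\end{proof}

\begin{lemma}\label{lem:subadd}
There is a constant $C$ such that $h_{Mr}\le h_M+Ch_r$ for all $M,r\in\NN$.
\end{lemma}

\begin{proof}
Let $\|f\|\le1$, let $A$ be a greedy set of $f$ of cardinality $M$, and put $g=f-S_Af$. It suffices to show that $H_{Mr}(\Fou g)\lesssim h_r$. We have $\|g\|_p\lesssim1$. Since $g$ is the limit of its greedy sums, \eqref{eq:tail} gives
\[
\|g\|_1\lesssim\|\Fou g\|_1\lesssim M^{1-1/p}.
\]
Write $c_l=c_l'+c_l''$, where $c_l'$ keeps the $r$ largest entries. Then $\|c_l'\|_p^p\lesssim h_r$ and $\|c_l''\|_1\lesssim r^{1-1/p}$. Hence
\[
\Big\|\sum_lg(l)c_l'\Big\|_p^p\lesssim h_r,\qquad\Big\|\sum_lg(l)c_l''\Big\|_1\lesssim(Mr)^{1-1/p}.
\]
By \eqref{eq:holder}, $H_{Mr}(\Fou g)\lesssim h_r+1\lesssim h_r$.
\end{proof}

\begin{theorem}\label{thm:concave}
If $p<1$, there is a non-decreasing concave function $\phi\colon[0,\infty)\to[0,\infty)$ with $k_m^p\approx\phi(\log m)$ for $m\ge2$.
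\end{theorem}

\begin{proof}
Lemma~\ref{lem:subadd} gives $h_{r^N}\lesssim Nh_r$. Hence $h_m\lesssim h_r\log m/\log r$ for $2\le r\le m$. The function
\[
\phi(s)=\inf_{r\ge2}h_r\Big(1+\frac{s}{\log r}\Big)
\]
is concave and non-decreasing, and $h_m\lesssim\phi(\log m)\le2h_m$. Now apply Lemma~\ref{lem:kh}.
\end{proof}

\subsection{The case $p=1$}

\begin{proposition}\label{prop:Lip}
If $p=1$, there is a non-decreasing Lipschitz function $\phi\colon[0,\infty)\to[0,\infty)$ with $k_m\approx\phi(\log m)$ for $m\ge2$.
\end{proposition}

\begin{proof}
Let $\|f\|\le1$ and $m<|A|\le2m$. Remove from $A$ the $m$ indices carrying the largest coefficients. At most $m$ indices remain, and their coefficients are $O(1/m)$. Hence $k_{2m}\le k_m+C$. Let $\phi$ be the piecewise affine function with $\phi(j\log2)=k_{2^j}$ for $j\ge0$.
\end{proof}

\section{Almost greedy bases with prescribed conditionality constants}\label{sec:main}
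\noindent For $p=1$ we use the construction of \cite{DKK} (see also \cite{AADK}), with blocks that are allowed to grow irregularly. We include the short verification.

\begin{proposition}\label{prop:DKK}
Let $Y$ be a Banach space with a Schauder basis, and let $\phi\colon[0,\infty)\to[0,\infty)$ be non-decreasing, Lipschitz and unbounded, with $\phi(\log2)>0$. Then $Y\oplus\ell_1$ has an almost greedy Schauder basis with $k_m\approx\phi(\log m)$ for $m\ge2$.
\end{proposition}

\begin{proof}
After rescaling, $\phi(0)<1$ and $\phi$ increases by at most $1$ on intervals of length $\log2$. Let $M_j$ be the least power of $2$ with $\phi(\log M_j)\ge j$. Then $M_{j+1}\ge2M_j$, and $J(m)=|\{j\colon M_j\le m\}|$ satisfies $1+J(m)\approx\phi(\log m)$ for $m\ge2$.

Split $\NN$ into consecutive intervals $I_j$ of length $M_j$. Let $(z_j)$ be the Schauder basis of $Y\oplus\ell_1$ whose odd terms form a normalized Schauder basis of $Y$ and whose even terms are $z_{2i}=e_i-e_{i-1}$, with $e_0=0$. For $f\in c_{00}$ put
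\[
s_j(f)=\sum_{n\in I_j}f(n),\qquad\|f\|=\Big\|f-\sum_j\frac{s_j(f)}{M_j}\Ind_{I_j}\Big\|_1+\Big\|\sum_js_j(f)z_j\Big\| .
\]
The completion is the direct sum of $Y\oplus\ell_1$ and an $\ell_1$-sum of hyperplanes of the spaces $\ell_1^{M_j}$. So it is isomorphic to $Y\oplus\ell_1$. We check that the unit vectors have the required properties.

We have $|s_j(f)|\lesssim\|f\|$. Hence $\|f\|_{1,\infty}\lesssim\|f\|\lesssim\|f\|_1$, which gives democracy, and
\begin{equation}\label{eq:blocks}
\|S_Af\|\lesssim\|S_Af\|_1\lesssim\Big(1+\sum_j\frac{|A\cap I_j|}{M_j}\Big)\|f\| .
\end{equation}
The projections onto the sets $I_1\cup\dots\cup I_j$ are uniformly bounded. With \eqref{eq:blocks}, this shows that we have a Schauder basis and that $k_m\lesssim1+J(m)$.

Let $A$ be a greedy set of $f$ with $|A|=m$, and let $I=I_1\cup\dots\cup I_{J(m)}$, so that $|I|\le2m$. Write
\[
S_Af=S_If+S_{A\setminus I}f-S_{I\setminus A}f .
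\]
The second term is $O(\|f\|)$ by \eqref{eq:blocks}. So is the third, whose coefficients are $O(\|f\|/m)$. Hence the basis is quasi-greedy.

Finally, if $J(m)\ge2$, the vector $\sum_{2i\le J(m)}M_{2i}^{-1}\Ind_{I_{2i}}$ has norm $1$. Keeping only the terms with $i$ odd gives a vector of norm $\gtrsim J(m)$. Thus $2k_m\ge k_{2m}\gtrsim J(m)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $0<p\le1$, let $\YY$ be an infinite-dimensional $\SL_p$-space with a Schauder basis, and let $(w_m)_{m\ge2}$ be an unbounded sequence of positive numbers. The following are equivalent.
\begin{enumerate}
\item[(i)] $\YY$ has an almost greedy basis with $k_m\approx w_m$.
\item[(ii)] $\YY$ has a quasi-greedy basis with $k_m\approx w_m$.
\item[(iii)] $w_m\approx\phi^{1/p}(\log m)$ for a non-decreasing $\phi\colon[0,\infty)\to[0,\infty)$ which is concave if $p<1$, and Lipschitz if $p=1$.
\end{enumerate}
If $p=1$, the basis in \textup{(i)} can be chosen to be a Schauder basis.
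\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Theorem~\ref{thm:concave} and Proposition~\ref{prop:Lip}. Assume (iii). If $p=1$, then $\YY$ contains a complemented copy of $\ell_1$ \cite{LP}, so $\YY\simeq\YY\oplus\ell_1$ and Proposition~\ref{prop:DKK} applies.

Let $p<1$. Replacing $\phi(s)$ by $\min\{\phi(s),s\}$, we may assume that $\phi$ is as in Theorem~\ref{thm:AAW}. So $\ell_p$ has a $p$-regular Schauder basis with $k_m^p\approx\phi(\log m)$. By Theorem~\ref{thm:good}, $\YY$ has a $p$-regular basis with $k_m^p\lesssim h_m\lesssim1+\phi(\log m)$. The direct sum of these two bases is the required basis of $\YY\oplus\ell_p\simeq\YY$.
\end{proof}

Bounded conditionality constants occur if and only if $\YY\simeq\ell_p$, by \cite[Theorem 2.2]{AAW1}. So the classification covers all cases.

\begin{remark}
The two conditions in (iii) are different. For $p<1$, concavity forces $k_{m^2}\lesssim k_m$. For $p=1$, take $t_1=1$ and $t_{j+1}/t_j\to\infty$, and let $\phi(t)$ be the measure of $[0,t]\cap\bigcup_j[t_j/2,t_j]$. Then $\phi(t_j)/\phi(t_j/2)\to\infty$. This gives an almost greedy Schauder basis of $\ell_1$ with $\sup_mk_{m^2}/k_m=\infty$, a rate that Theorem~\ref{thm:AAW} does not provide.
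\end{remark}

The second assertion below answers the question that closes Section 4 of \cite{AAW1} for spaces with a Schauder basis.

\begin{corollary}
Let $0<p<1$, and let $\YY$ be an infinite-dimensional $\SL_p$-space with a Schauder basis. Then $\YY$ has a continuum of permutatively non-equivalent almost greedy bases. For $p<q\le1$, its $q$-Banach envelope is isomorphic to $\ell_q$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\phi(s)=s^c$, $0<c\le1$. The second assertion is proved in \cite{AAW2} for those spaces in this class that have a quasi-greedy basis, and we now know that all of them do.
\end{proof}

\section{Quasi-greedy Schauder bases}\label{sec:Sch}
\noindent It remains to decide, for $0<p<1$, when the bases in Theorem~\ref{thm:main} can be Schauder bases.

\begin{lemma}\label{lem:closure}
Let $0<p<1$, and let $\YY$ be a locally complemented subspace of $\ell_p$ with a quasi-greedy Schauder basis. Then the closure $G$ of $\YY$ in $(\ell_p,\|\cdot\|_1)$ is complemented in $\ell_p$.
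\end{lemma}

\begin{proof}
With $y_n^*$ as in \eqref{eq:ext}, put
\[
\Pi_Nf=\sum_{n\le N}y_n^*(f)x_n=\lim_{m\to\UU}S_{\{1,\dots,N\}}P_mf,\quad f\in\ell_p .
\]
The operators $\Pi_N$ are uniformly bounded on $\ell_p$, because $(x_n)$ is a Schauder basis. Since $(y_n^*(f))_n\in\ell_{p,\infty}\subseteq\ell_1$, the vectors $\Pi_Nf$ converge in $\ell_1$ to some $\Pi f$. By Fatou's lemma, $\Pi$ is a bounded operator on $\ell_p$, and its range lies in $G$. It is the identity on $\YY$ and it is continuous for the $\ell_1$-norm, so it is the identity on $G$.
\end{proof}

\begin{theorem}\label{thm:Schauder}
Let $0<p<1$ and let $\YY$ be an infinite-dimensional $\SL_p$-space. The following are equivalent.
\begin{enumerate}
\item[(i)] $\YY$ has a quasi-greedy Schauder basis.
\item[(ii)] $\YY$ is isomorphic to the kernel of an operator from $\ell_p$ onto an $\SL_p$-space with trivial dual (possibly the zero space).
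\item[(iii)] For every $\phi$ as in Theorem~\ref{thm:AAW}, $\YY$ has an almost greedy Schauder basis with $k_m\approx\phi^{1/p}(\log m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Regard $\YY$ as a locally complemented subspace of $\ell_p$, and let $G$ be as in Lemma~\ref{lem:closure}. Then $G\simeq\ell_p$ by Stiles' theorem that $\ell_p$ is prime \cite{Stiles}, and $G/\YY$ is an $\SL_p$-space by Lemma~\ref{lem:basic}. Every functional on $G$ extends to $\ell_p$, so it is continuous for the $\ell_1$-norm. If it vanishes on $\YY$, it therefore vanishes on $G$. Thus $(G/\YY)^*=0$, and (ii) holds.

Assume (ii), and call the quotient $W$. The kernel is locally complemented, so $\YY\simeq\YY\oplus\ell_p\simeq\Omega(W)$. By Proposition~\ref{prop:step} with $E=0$, $\YY$ has a $p$-regular Schauder basis with $k_m^p\lesssim1+\phi(\log m)$. Its direct sum with the basis of $\ell_p$ from Theorem~\ref{thm:AAW} gives (iii). Clearly (iii) implies (i).
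\end{proof}

The spaces $\ell_p$ and $\XX_p$ of Theorem~\ref{thm:AAW} correspond to the quotients $0$ and $L_p$. Taking one more kernel already leads outside this class.

\begin{example}\label{ex:second}
Let $0<p<1$, let $Q\colon\ell_p\to\XX_p$ be onto, and put $\YY=\Ker(Q)$. By \cite[Section 3]{AAW1}, $\XX_p$ is an infinite-dimensional $\SL_p$-subspace of $\ell_p$ not isomorphic to $\ell_p$. So $\YY$ is locally complemented in $\ell_p$. It is not complemented, since $\ell_p$ is prime, and in particular it is infinite-dimensional. Hence $\YY$ has a Schauder basis, and by Theorem~\ref{thm:main} it has almost greedy bases with every unbounded concave rate.

On the other hand, $Q\colon\ell_p\to\XX_p\subseteq\ell_p$ is continuous for the $\ell_1$-norms, so $\YY$ is closed in $(\ell_p,\|\cdot\|_1)$. By Lemma~\ref{lem:closure}, $\YY$ has no quasi-greedy Schauder basis.
\end{example}

\end{document}
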